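# A short proof of the Bowman–Doty–Martin theorem on tensor products of simple SL₃-modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bowman, Doty and Martin showed that, in characteristics 2 and 3, every indecomposable summand of a tensor product of two simple $\mathrm{SL}_3$-modules is a twisted tensor product of members of an explicit finite family. They also gave an algorithm for the decomposition. We prove their theorem from one lemma on socles and Pieri's rule. No computer calculation and no submodule diagram is needed.

## 1. The theorem

Let $k$ be algebraically closed of characteristic $p\in\{2,3\}$, let $G=\mathrm{SL}_3(k)$, and let $G_1$ be its Frobenius kernel. Modules are rational and finite-dimensional, and $N^{[j]}$ is the $j$th Frobenius twist of $N$.

We write $L(\lambda)$, $\Delta(\lambda)$, $\nabla(\lambda)$, $T(\lambda)$ for the simple, Weyl, dual Weyl and indecomposable tilting modules, and $\chi(\lambda)=\operatorname{ch}\Delta(\lambda)$. The weight $a\varpi_1+b\varpi_2$ is written $(a,b)$ or $ab$, and we abbreviate $L_{ab}$, $T_{ab}$, $\chi_{ab}$. It is *restricted* if $0\le a,b<p$.

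Put $E=L_{10}$ and $\mathrm{St}=L(p-1,p-1)$. For $p=3$ put $A=L_{11}$, and define $M$ by the decomposition $A\otimes A\cong k\oplus \mathrm{St}\oplus M$, which is justified in §3. We define a set $\mathcal F$ of *factors* and a set $\mathcal C$ of *carries*.

- For $p=2$: $\ \mathcal C=\{k\}$ and $\mathcal F=\{T_{ab}: a,b\le 2\}$.
- For $p=3$: $\ \mathcal C=\{k,E,E^*\}$ and
$$\mathcal F=\{T_{ab}:a,b\le4\}\cup\{T_{50},T_{05},T_{51},T_{15},T_{60},T_{06},A,M\}.$$

**Theorem.**

**(a)** *Every member of $\mathcal F$ has simple $G_1$-socle and $G_1$-head, of restricted highest weight.*

**(b)** *For $I_0,\dots,I_n\in\mathcal F$, the module*
$$I_0\otimes I_1^{[1]}\otimes\cdots\otimes I_n^{[n]} \tag{1}$$
*has simple socle, so is indecomposable. For fixed $n$, distinct sequences give non-isomorphic modules.*

**(c)** *For $C\in\mathcal C$ and restricted $\lambda,\mu$,*
$$C\otimes L(\lambda)\otimes L(\mu)\cong\bigoplus_{I\in\mathcal F,\ D\in\mathcal C}\big(I\otimes D^{[1]}\big)^{\oplus\, m(C,\lambda,\mu;\,I,D)}.$$
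*The multiplicities are computed by the subtraction of characters described in §5. Table 2 lists the decompositions for $C=k$.*

**(d)** *Let $\lambda=\sum_{j=0}^n p^j\lambda_j$ and $\mu=\sum_{j=0}^n p^j\mu_j$ be dominant weights, with restricted digits and with $n$ so large that $\lambda_n=\mu_n=0$. Then $L(\lambda)\otimes L(\mu)$ is a direct sum of modules* (1). *The multiplicity of* (1) *is*
$$\sum_{C_1,\dots,C_n\in\mathcal C}\ \prod_{j=0}^n m(C_j,\lambda_j,\mu_j;\,I_j,C_{j+1}),\qquad\text{where } C_0=C_{n+1}=k.$$

Part (a) implies the same statement over $G_1\mathbb T$, for $\mathbb T$ a maximal torus. That is the form used in [BDM1].

### Previous work

Doty and Henke [DH] solved the corresponding problem for $\mathrm{SL}_2$. The theorem above is the main result of Bowman, Doty and Martin [BDM1, §§3.2, 4.2, 4.3], with the uniqueness in (b) and the closed form of (d) added. For $p=3$ our $\mathcal F$ is their $\mathfrak F'$. Their sequel [BDM2] treats restricted weights for $p\ge5$ and quotes [BDM1] for $p=2,3$. I know of no other proof.

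The proof in [BDM1] has four stages:

1. The submodule structures of the relevant Weyl modules are found by computer.
2. The restricted products (21 of them for $p=3$) are split case by case. This uses those structures, extension groups, and Donkin's formulas for tilting characters.
3. The socles are found by several separate methods: the validity of Donkin's tilting conjecture for $\mathrm{SL}_3$, truncation to Levi subgroups, direct computation, and translation of embeddings.
4. A further case analysis, using Donkin's tensor product theorem, handles the carries.

### What is new

The proof is new. We find the socles first, and everything else follows from them.

- One lemma (§3) gives the characters and the $G_1$-socles of all the tilting factors in a single induction, for both primes.
- One embedding then deals with $M$.
- Two linear inequalities replace the case analysis of the carries.

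We do not use Donkin's character formulas, his tensor product theorem, or any $G$-structure on indecomposable injective $G_1$-modules. The only calculations are products of Weyl characters. Section 6, which is not needed for the theorem, shows that Loewy series can now be deduced afterwards.

The reduction to digits and the idea of carrying come from [DH, BDM1]. Building tilting modules by translation while tracking socles is a familiar method; see [P], which follows Jensen. The argument in §4 is standard; compare [G, Lemma 9.1].

## 2. Standard facts

We use the following general results from [J, Part II].

**(F1) Steinberg's theorem** (3.15–3.17). The restricted $L(\nu)$ are exactly the simple $G_1$-modules, and $L(\nu+p\gamma)\cong L(\nu)\otimes L(\gamma)^{[1]}$. The $G_1$-socle of a $G$-module is a $G$-submodule. So if it is simple over $G_1$, it is a restricted $L(\nu)$.

**(F2) Linkage** (6.17, 7.3). A module is the direct sum of its components in the linkage classes, which are the dot-orbits of the affine Weyl group.

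**(F3) Tilting modules** (4.16 and Chapter E). Summands and tensor products of tilting modules are tilting. A tilting module $P$ is a direct sum of modules $T(\lambda)$ and is determined by its character. The coefficient of $\chi(\nu)$ in $\operatorname{ch}P$ equals $\dim\operatorname{Hom}_G(\Delta(\nu),P)$, so it is at least $\dim\operatorname{Hom}_G(L(\nu),P)$. Contravariant duality fixes every $L(\lambda)$ and $T(\lambda)$.

**(F4) Projectivity** (10.2, E.8). If $T_{ab}$ is a summand of $\mathrm{St}\otimes N$ for some module $N$, then it is projective over $G_1$, and hence $a,b\ge p-1$.

Twisting by the automorphism $g\mapsto (g^{t})^{-1}$ exchanges the labels $ab$ and $ba$. We call this taking *mirror images*. Pieri's rule reads
$$\chi_{10}\,\chi(a,b)=\chi(a+1,b)+\chi(a-1,b+1)+\chi(a,b-1),$$
where terms with a negative entry are omitted.

To test linkage, attach to $ab$ the triple $(a+b+2,\,b+1,\,0)$. Two weights are linked exactly when, after adding an integer multiple of $(1,1,1)$ to one triple, the triples have the same sum and the same multiset of residues modulo $p$. The weights we need fall into the following classes and their mirror images:

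- $p=2$: $\ \{00,30,03,22\}$, $\{10,02,21\}$, $\{11\}$.
- $p=3$: $\ \{00,11,30,03,41,14,33,60,06,44\}$, $\{10,05,51,43\}$, $\{02,40,24\}$, $\{21,13,32\}$, $\{22\}$, $\{52\}$.

Call a class *special* if its weights are congruent to $(p-1,p-1)$ modulo $p$.

Apart from $11$ for $p=3$, each restricted weight $\nu$ is a minimal dominant weight in its class, so $L(\nu)=\Delta(\nu)=T(\nu)$. For $p=3$, the module $A$ is $\mathfrak{sl}_3$ modulo the scalars. It has dimension 7 and character $\chi_{11}-\chi_{00}$. Pieri's rule and linkage therefore give
$$E\otimes A\cong L_{21}\oplus L_{02},\qquad E^*\otimes A\cong L_{12}\oplus L_{20}.\tag{2}$$

## 3. Socles: proof of (a)

**Lemma.** *Let $N$ be a tilting module with simple $G_1$-socle $L(\sigma)$. Assume $\sigma\ne00$, and if $p=3$ assume also $\sigma\neq10$. Let $P\neq0$ be the component of $E\otimes N$ in a non-special linkage class. If $\chi(\nu)$ occurs at most once in $\operatorname{ch}P$ for every restricted $\nu$, then $P$ has simple $G_1$-socle.*

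*Proof.* The class is not special, so $\operatorname{Hom}_{G_1}(\mathrm{St},P)=0$ by (F1). Let $L(\nu)\ne \mathrm{St}$ be restricted. The $G$-module $\operatorname{Hom}_{G_1}(L(\nu),P)$ is a summand of
$$H_\nu=\operatorname{Hom}_{G_1}(L(\nu),E\otimes N)\cong\operatorname{Hom}_{G_1}(E^*\otimes L(\nu),N).$$
By left exactness, $H_\nu$ has a $G$-filtration whose sections embed in the modules $\operatorname{Hom}_{G_1}(L(\tau),N)$. Here $L(\tau)$ runs through the $G$-composition factors of $E^*\otimes L(\nu)$.

If $\tau$ is restricted, then $\operatorname{Hom}_{G_1}(L(\tau),N)$ is $k$ for $\tau=\sigma$ and is zero otherwise.

If $\tau$ is not restricted, the inequality $\tau\le\nu+(0,1)$ leaves only
$$\tau=02\quad(p=2),\qquad\qquad \tau\in\{30,\,03,\,13\}\quad(p=3).$$
By (F1), $L(\tau)$ is then trivial over $G_1$, except that $L_{13}$ is a sum of copies of $L_{10}$. Our assumption on $\sigma$ gives $\operatorname{Hom}_{G_1}(L(\tau),N)=0$.

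We draw two conclusions.

First, $H_\nu$ has only trivial composition factors. Since $\operatorname{Ext}^1_G(k,k)=0$, the group $G$ acts trivially on it. Hence
$$\operatorname{Hom}_{G_1}(L(\nu),P)=\operatorname{Hom}_G(L(\nu),P).$$
By (F3), this space has dimension at most one, and it vanishes unless $\nu$ is in the class of $P$.

Second, $H_\nu=0$ unless $L(\sigma)$ is a composition factor of $E^*\otimes L(\nu)$.

The only two distinct restricted weights that are linked are $00$ and $11$ for $p=3$. By (2), $E^*\otimes L_{00}$ and $E^*\otimes L_{11}$ have no common composition factor. So at most one $\nu$ contributes to the $G_1$-socle of $P$, and it contributes once. ∎

### The tilting factors

For each weight $ab$ in Table 1, let $P$ be the component of $E\otimes T(a-1,b)$ in the class of $ab$. To obtain a row of the table, apply Pieri's rule to $\operatorname{ch}T(a-1,b)$ and separate the terms linked to $ab$ from the others. The column $\sigma$ records the $G_1$-socle of $T(a-1,b)$.

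**Table 1.**

| $p$ | $ab$ | $\sigma$ | $\operatorname{ch}P=\operatorname{ch}T_{ab}$ | other terms |
|---|---|---|---|---|
| 2 | 20 | 10 | $\chi_{20}+\chi_{01}$ | |
| 2 | 21 | 11 | $\chi_{21}+\chi_{02}+\chi_{10}$ | |
| 2 | 22 | 01 | $\chi_{22}+\chi_{30}+\chi_{03}+\chi_{00}$ | $3\chi_{11}$ |
| 3 | 30 | 20 | $\chi_{30}+\chi_{11}$ | |
| 3 | 40 | 11 | $\chi_{40}+\chi_{02}$ | $2\chi_{21}+\chi_{10}$ |
| 3 | 50 | 02 | $\chi_{50}+\chi_{01}$ | $\chi_{31}+\chi_{12}$ |
| 3 | 60 | 01 | $\chi_{60}+\chi_{41}+\chi_{11}+\chi_{00}$ | |
| 3 | 11 | 01 | $\chi_{11}+\chi_{00}$ | |
| 3 | 31 | 21 | $\chi_{31}+\chi_{12}$ | $\chi_{20}$ |
| 3 | 41 | 12 | $\chi_{41}+\chi_{30}+\chi_{03}+\chi_{11}$ | $2\chi_{22}$ |
| 3 | 51 | 11 | $\chi_{51}+\chi_{10}$ | $\chi_{32}+\chi_{13}+2(\chi_{21}+\chi_{40}+\chi_{02})$ |
| 3 | 32 | 22 | $\chi_{32}+\chi_{13}+\chi_{21}$ | |
| 3 | 42 | 21 | $\chi_{42}+\chi_{04}+\chi_{20}$ | $2(\chi_{23}+\chi_{31}+\chi_{12})$ |
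| 3 | 33 | 12 | $\chi_{33}+\chi_{41}+\chi_{14}+\chi_{30}+\chi_{03}+\chi_{11}$ | $3\chi_{22}$ |
| 3 | 43 | 11 | $\chi_{43}+\chi_{51}+\chi_{05}+\chi_{10}$ | $2(\chi_{24}+\chi_{40}+\chi_{02}+\chi_{32}+\chi_{13}+\chi_{21})$ |
| 3 | 44 | 01 | $\chi_{44}+\chi_{60}+\chi_{06}+\chi_{33}+\chi_{41}+\chi_{14}+\chi_{11}+\chi_{00}$ | $2\chi_{25}$ |

We argue by induction down the table. Each input $T(a-1,b)$ is a restricted simple module, a module from an earlier row, or the mirror image of one. The columns $\sigma$ and $\operatorname{ch}P$ show that the Lemma applies. So $P$ has simple $G_1$-socle. In particular it is an indecomposable tilting module of highest weight $ab$, and $P=T_{ab}$.

By (F3), the socle is labelled by the last term of $\operatorname{ch}P$, since that term is either $\chi_{00}$ or the only restricted term. This supplies the value of $\sigma$ for later rows.

The table, its mirror image and the restricted simple modules cover all of $\mathcal F$ except $M$.

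### The module $M$

Let $p=3$. Since $A\cong A^*$ has dimension prime to 3, the module $k$ is a summand of $A\otimes A$. The highest weight $22$ of $A\otimes A$ is linked to no smaller dominant weight, so $\mathrm{St}$ is a summand too. The complement $M$ has dimension 21 and character $\chi_{30}+\chi_{03}+\chi_{00}$.

By Table 1, $A$ is the socle of $T_{30}=E\otimes L_{20}$. Hence (2) gives an embedding
$$k\oplus \mathrm{St}\oplus M\ \cong\ A\otimes A\ \hookrightarrow\ (L_{21}\oplus L_{02})\otimes L_{20}\ \cong\ T_{41}\oplus T_{11}\oplus \mathrm{St}^{\oplus2}.$$
The last isomorphism holds because both sides are tilting, with character
$$(\chi_{41}+\chi_{30}+\chi_{03}+\chi_{11})+(\chi_{11}+\chi_{00})+2\chi_{22}.$$

The $G_1$-socle of the right side is $A\oplus k\oplus \mathrm{St}^{\oplus2}$. Its single copy of $k$ is used up by the summand $k$ on the left, and $M$ is too small to contain $\mathrm{St}$. So $M$ has $G_1$-socle $A$.

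Finally, all members of $\mathcal F$ are contravariantly self-dual. For $M$ this follows from the Krull–Schmidt theorem applied to $A\otimes A$. So their $G_1$-heads are simple as well. This proves (a). ∎

## 4. Twisted products: proof of (b)

Let $I\in\mathcal F$ have $G_1$-socle $L(\nu)$, and let $N\neq0$ be a $G$-module. The left exact functor $F=\operatorname{Hom}_{G_1}(L(\nu),-)$ satisfies
$$F(I\otimes N^{[1]})\cong F(I)\otimes N^{[1]}\cong N^{[1]}.$$
Over $G_1$, the module $I\otimes N^{[1]}$ is a sum of copies of $I$. So $F$ is nonzero on each of its nonzero submodules. Two nonzero $G$-submodules of $I\otimes N^{[1]}$ with zero intersection would therefore give two such submodules of $N^{[1]}$, and hence of $N$. Thus $I\otimes N^{[1]}$ has simple socle whenever $N$ does. By induction, (1) has simple socle.

Now suppose $I\otimes N^{[1]}\cong I'\otimes N'^{[1]}$ with $I'\in\mathcal F$. Then $I'$ also has $G_1$-socle $L(\nu)$, and applying $F$ gives $N\cong N'$. The character ring is a domain, so $\operatorname{ch}I=\operatorname{ch}I'$. Distinct members of $\mathcal F$ have distinct characters, so $I=I'$. Induction gives the uniqueness statement. ∎

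## 5. The decomposition: proof of (c) and (d)

### Part (c) for $p=2$

All restricted simple modules are tilting, and so are their tensor products. Multiplying characters and comparing with Table 1 gives the first line of Table 2 below. All summands lie in $\mathcal F$.

### Part (c) for $p=3$

Put $Y=C\otimes L(\lambda)\otimes L(\mu)$. If all three tensor factors are $k$ or $A$, then $Y$ is $k$, $A$ or $k\oplus \mathrm{St}\oplus M$, and we are done.

*In every other case $Y$ is tilting.* Each $T(\tau)$ with $\tau\neq0$ is a summand of $E\otimes P$ or $E^*\otimes P$ for some tilting module $P$. So $A\otimes T(\tau)$ is tilting, by (2). Applying this to the summands in (2) shows that $A\otimes A\otimes E$ and $A\otimes A\otimes E^*$ are tilting too. Together with (F3), this covers all cases.

Let $T_{ab}$ be a summand of $Y$. Taking mirror images if necessary, assume $a\ge b$. The linear forms $a+b$ and $2a+b$ are non-negative on the simple roots $(2,-1)$ and $(-1,2)$. So they are bounded by their values at the highest weight of $Y$.

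*Case $b\le1$.* By (F4), neither $\lambda$ nor $\mu$ is $22$. Hence
$$2a+b\le 2+5+5=12.$$
So $a\le6$ if $b=0$, and $a\le5$ if $b=1$. Thus $T_{ab}\in\mathcal F$.

*Case $b\ge2$.* We have
$$a+b\le1+4+4=9,$$
so $b\le4$ and $a\le7$. If $a\le4$, then $T_{ab}\in\mathcal F$. If $a\geq5$, then $T(a-3,b)\in\mathcal F$, and we claim that
$$T_{ab}\cong T(a-3,b)\otimes E^{[1]}.\tag{3}$$
Indeed, $\mathrm{St}\otimes E^{[1]}=L_{52}$ has dimension $81=\dim\Delta(5,2)$, so it is tilting. As $T(a-3,b)$ is a summand of $T(a-5,b-2)\otimes \mathrm{St}$, the right side of (3) is a summand of the tilting module $T(a-5,b-2)\otimes L_{52}$. It is indecomposable by (b), and its highest weight is $ab$. This proves (3).

Thus $Y$ has a decomposition of the stated form, and Table 1 and (3) give the character of every possible summand. The multiplicities are found as follows:

1. Expand $\operatorname{ch}Y$ by the Littlewood–Richardson rule.
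2. Choose a maximal weight $ab$ that occurs, record a summand $T_{ab}$, and subtract its character. Repeat until nothing is left.
3. Rewrite each summand outside $\mathcal F$ using (3) or its mirror image.

This proves (c). ∎

For $C=k$ the procedure gives Table 2. Mirror images and products with a trivial factor are omitted, and $+$ means direct sum. The entry $A\otimes A$ was established in §3. Every other entry compares two tilting modules, so it is just an identity of characters.

**Table 2.** For $p=2$:
$$L_{10}\otimes L_{10}=T_{20},\quad L_{10}\otimes L_{01}=T_{11}+T_{00},\quad L_{10}\otimes L_{11}=T_{21},\quad L_{11}\otimes L_{11}=T_{22}+2T_{11}.$$

For $p=3$:

| $\otimes$ | $L_{10}$ | $L_{20}$ | $A$ | $L_{21}$ |
|---|---|---|---|---|
| $L_{10}$ | $T_{20}+T_{01}$ | | | |
| $L_{01}$ | $T_{11}$ | | | |
| $L_{20}$ | $T_{30}$ | $T_{40}+T_{21}$ | | |
| $L_{02}$ | $T_{12}+T_{01}$ | $T_{22}+T_{11}$ | | |
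| $A$ | $T_{21}+T_{02}$ | $T_{31}+T_{01}$ | $T_{22}+T_{00}+M$ | |
| $L_{21}$ | $T_{31}+T_{20}$ | $T_{41}+T_{22}$ | $T_{32}+T_{40}+T_{10}$ | $T_{42}+T_{50}+T_{23}+T_{31}$ |
| $L_{12}$ | $T_{22}+T_{03}$ | $T_{32}+T_{02}+T_{10}$ | | $T_{33}+2T_{22}+T_{11}$ |
| $L_{22}$ | $T_{32}$ | $T_{42}+T_{23}$ | $T_{33}+T_{22}$ | $T_{43}+T_{24}+2T_{32}$ |

$$L_{22}\otimes L_{22}=T_{44}+T_{33}+3T_{22}+T_{52}+T_{25}.$$
Here $T_{52}=\mathrm{St}\otimes E^{[1]}$ and $T_{25}=\mathrm{St}\otimes (E^*)^{[1]}$.

### Part (d)

Write $\lambda=\lambda_0+p\lambda'$ and $\mu=\mu_0+p\mu'$. For any $C\in\mathcal C$, (F1) and (c) give
$$C\otimes L(\lambda)\otimes L(\mu)\cong\bigoplus_{I,D}\Big(I\otimes\big(D\otimes L(\lambda')\otimes L(\mu')\big)^{[1]}\Big)^{\oplus\, m(C,\lambda_0,\mu_0;\,I,D)}.$$
Start with $C_0=k$ and iterate. At digit $n$ the module to be decomposed is $C_n\otimes k\otimes k=C_n$. This lies in $\mathcal F$, so the last carry is $k$. We obtain the stated formula, and by (b) it gives the Krull–Schmidt multiplicities. This completes the proof of the theorem. ∎

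In particular, (b) and Table 2 show that $L(\lambda)\otimes L(\mu)$ is indecomposable exactly when every $L(\lambda_j)\otimes L(\mu_j)$ is.

**Example.** For $p=3$ take $L_{22}\otimes L_{52}$. The first digits give $\mathrm{St}\otimes \mathrm{St}$, which produces the carries $k$, $E$ and $E^*$. Multiplying each carry by the next digit $E$ gives
$$L_{22}\otimes L_{52}\cong(T_{44}\oplus T_{33}\oplus \mathrm{St}^{\oplus3})\otimes E^{[1]}\ \oplus\ \mathrm{St}\otimes(T_{20}\oplus T_{01}\oplus T_{11})^{[1]}.$$

## 6. A by-product: Loewy series

This section is not used above. We recover from (a) the Loewy layers of the rigid factors listed in [BDM1], and the non-rigidity of $T_{43}$. A module is *rigid* if its radical and socle series coincide. We do not reprove the other side results of [BDM1], such as the full diagrams, the non-rigidity of $T_{33}$ and $T_{44}$, or Ringel's quiver presentation.

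By (F1) we know all simple characters. Comparing characters gives the composition factors of $\operatorname{rad}\Delta(\lambda)$, listed here in brackets after $\lambda$:

- $p=2$: $\ 20\,[01]$, $\ 30\,[00]$, $\ 21\,[02,10]$, $\ 22\,[30,03,00]$.
- $p=3$: $\ 11\,[00]$, $\ 30\,[11]$, $\ 40\,[02]$, $\ 31\,[12]$, $\ 50\,[01]$, $\ 51\,[10]$, $\ 32\,[13,21]$, $\ 42\,[04,20]$, $\ 41\,[30,03,00,11]$, $\ 43\,[51,05,10,10]$.

Recall that $\Delta(\lambda)\subseteq T(\lambda)$. Also, $\operatorname{Ext}^1_G(L(\lambda),L(\mu))$ is symmetric in $\lambda,\mu$, and equals $\operatorname{Hom}_G(\operatorname{rad}\Delta(\lambda),L(\mu))$ unless $\mu>\lambda$ [J, II.2.12–2.14]. In each case below, $L(\nu)$ denotes the socle.

**Three layers.** Consider $T_{20}$ for $p=2$, and $T_{11},T_{30},T_{40},T_{31},T_{50},T_{51},M$ for $p=3$. In each, $L(\nu)$ occurs twice and the other factors occur once. So $\operatorname{rad}/\operatorname{soc}$ is multiplicity-free and contravariantly self-dual, hence semisimple. The layers are $L(\nu)$, the sum of the other factors, and $L(\nu)$.

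**Five layers.** Let $T=T(\lambda)$, with $\lambda=21,22$ for $p=2$, or $\lambda=32,42,41$ for $p=3$. Let $S$ be the direct sum of the factors of $\operatorname{rad}\Delta(\lambda)$ other than $L(\nu)$. By the list, these factors do not extend one another, and each has one-dimensional $\operatorname{Ext}^1$ with $L(\nu)$.

As $\Delta(\lambda)$ has socle $L(\nu)$, its layers are $L(\lambda),S,L(\nu)$. So $\operatorname{Ext}^1_G(L(\lambda),L(\nu))=0$, and $\operatorname{soc}^2T=\operatorname{rad}\Delta(\lambda)$. Dually, $T/\operatorname{rad}^2T$ has layers $L(\nu),S$, so $\operatorname{rad}^2T$ contains $\Delta(\lambda)$. The quotient $\operatorname{rad}^2T/\operatorname{soc}^2T$ has only the factors $L(\lambda)$ and $L(\nu)$, so it is semisimple. Hence the radical layers of $T$ are
$$L(\nu),\quad S,\quad L(\lambda)\oplus L(\nu)^{\oplus c},\quad S,\quad L(\nu),$$
where $c=2$ for $\lambda=22,41$, and $c=1$ otherwise. By self-duality, $T$ is rigid.

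**$T_{43}$ is not rigid for $p=3$.** The weights $51$ and $05$ are incomparable. So a good filtration of $T_{43}$ gives a submodule $N$ with $N/L_{10}\cong\nabla(5,1)\oplus\nabla(0,5)$. It has Loewy length at most 3, so the first three socle layers of $T_{43}$ contain $L_{10}$ at least three times.

The module $\operatorname{rad}\Delta(4,3)$ has socle $L_{10}$ and a second factor $L_{10}$. Simple modules have no self-extensions, so its Loewy length is at least 3. Hence the unique factor $L_{43}$ of $T_{43}$ lies in the fourth socle layer or higher.

If $T_{43}$ were rigid, self-duality would make its sequence of layers symmetric, with $L_{43}$ in the middle. Then $L_{10}$ would occur at least six times. By Table 1 and the list above, it occurs five times. ∎
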